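\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\PC}{PC}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CC}{C}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\mL}{m\mathcal{L}}
\DeclareMathOperator{\LL}{\mathcal L}
\newcommand{\real}{{\mathbb R}}
\newcommand{\integer}{{\mathbb Z}}
\newcommand{\continuum}{\mathfrak c}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Additivity, lineability, and spaceability: short proofs]{Additivity, lineability, and spaceability cardinals: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciesielski, G\'amez-Merino, Pellegrino, and Seoane-Sep\'ulveda determined all possible values of the additivity $A(M)$, the maximal lineability $\mL(M)$, and the lineability $\LL(M)$ of a star-like set $M$ whose additivity exceeds the size of the field. We prove their theorem with a single example: the complement of a subspace, together with a union of independent subspaces. We also give direct proofs of their two theorems on the spaceability of extendable functions. On the real line, the proof rests on one explicit series.
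\end{abstract}

\maketitle

\section{Preliminaries and background}

This note concerns two ways of measuring a subset $M$ of a vector space $W$ over a field $K$: \emph{which subspaces fit inside $M\cup\{0\}$, and which sets can be translated into $M$?} The first question is the subject of lineability \cite{AGS}. The second leads to the additivity number, which goes back to Natkaniec \cite{N1}. A link between them was found in \cite{GMS} and developed in \cite{BG} and \cite{CGPS}. We use the notation of the last paper.

\begin{definition}
The \emph{additivity}, \emph{maximal lineability}, and \emph{lineability} numbers of $M\subset W$ are
\begin{align*}
A(M)&=\min\bigl(\{|F|\colon F\subset W,\ w+F\not\subset M\text{ for all }w\in W\}\cup\{|W|^+\}\bigr),\\
\mL(M)&=\min\{\dim(V)\colon V\text{ is a maximal subspace of }M\cup\{0\}\},\\
\LL(M)&=\min\{\kappa\colon\text{every subspace of }M\cup\{0\}\text{ has dimension}<\kappa\}.
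\end{align*}
The set $M$ is \emph{star-like} if $rM\subset M$ for every non-zero $r\in K$.
\end{definition}

When $W$ consists of all real functions on $\real^n$, we obtain the \emph{spaceability} numbers $\LL_p(M)$ and $\LL_u(M)$ by admitting, in the definition of $\LL(M)$, only subspaces closed under pointwise or uniform convergence, respectively.\footnote{In \cite{CGPS} these are defined as the least $\kappa$ for which there is no closed subspace ``of dimension $\kappa$''. This has to be read as ``at least $\kappa$'': a pointwise closed subspace is isomorphic to a power of $\real$, so its dimension is never $\aleph_0$.} Thus $\LL_p(M)\le\LL_u(M)\le\LL(M)$. We call $M$ \emph{$\kappa$-spaceable} if $M\cup\{0\}$ contains a pointwise closed subspace of dimension $\kappa$.

\begin{definition}
For $X\subset\real^n$, a function $f\colon X\to\real$ is
\begin{itemize}
\item a \emph{connectivity} function if its graph over each connected subset of $X$ is connected;
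\item \emph{extendable} if $f=F(\cdot,0)$ for some connectivity function $F$ on $X\times[0,1]$;
\item \emph{peripherally continuous} if, for every $\e>0$, each $x\in X$ has arbitrarily small open neighborhoods $U$ with $|f-f(x)|<\e$ on the boundary $\bd(U)$.
\end{itemize}
We write $\CC(X)$, $\Ext(X)$, and $\PC(X)$ for the continuous, extendable, and peripherally continuous functions, and $\Ext$ for $\Ext(\real)$.
\end{definition}

Section~\ref{sec2} proves the main theorem of \cite{CGPS}, its Theorem~2.2, by elementary linear algebra. Sections~\ref{sec3} and~\ref{sec4} prove its Theorems~3.1 and~4.2, on extendable functions on $\real$ and on $\real^n$. All three statements are due to the authors of \cite{CGPS}; our contribution lies in the proofs. The sections are independent of each other. Sections~\ref{sec2} and~\ref{sec3} are self-contained, while Section~\ref{sec4} quotes two classical facts of topology.

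\section{Prescribing the additivity and lineability numbers}\label{sec2}

If $\varnothing\ne M\subsetneq W$ is star-like and $A(M)>|K|$, then
\[
A(M)\le\mL(M)<\LL(M)\le\dim(W)^+;
\]
see \cite[Corollary~2.3]{BG} and \cite[Proposition~2.1]{CGPS}. The main theorem says that there is no further restriction.

\begin{theorem}[{\cite[Theorem~2.2]{CGPS}}]\label{main}
Let $K$ be an infinite field and $W$ an infinite dimensional vector space over $K$. Whenever
\[
|K|<\alpha\le\mu<\lambda\le\dim(W)^+,
\]
some star-like set $M$ with $0\in M\subsetneq W$ satisfies $A(M)=\alpha$, $\mL(M)=\mu$, and $\LL(M)=\lambda$.
\end{theorem}

The original proof first settles the case $\alpha=\mu$, using a set defined by coincidences between coordinates. It then passes to the general case by computing the three numbers for direct sums. Both steps can be avoided, because the complement of a subspace $Y$ of codimension $\alpha$ already has additivity $\alpha$, and leaves all of $Y$ free for adjusting the other two numbers. Inside $Y$ we place a union of independent subspaces, the set used by Bartoszewicz and G\l\c{a}b \cite[Proposition~2.4(iii)]{BG} to separate homogeneous lineability from lineability. (For the lineability of $W\setminus Y$ itself, see \cite[Theorem~1]{AB}.)

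\begin{proof}
Let $E$ be the set of cardinals $\eta$ with $\mu\le\eta<\lambda$. The cardinals $\alpha$, $|E|$, and all $\eta\in E$ are at most $\dim(W)$. So, by splitting a basis, we can write
\[
W=X\oplus Y,\qquad Y\supset Ke\oplus\bigoplus_{\eta\in E}V_\eta,
\]
where $\dim(X)=\alpha$, $e\ne0$, and $\dim(V_\eta)=\eta$. Define
\[
M=(W\setminus Y)\cup\bigcup_{\eta\in E}V_\eta .
\]
This set is star-like, contains $0$, and omits $e$.

\emph{Additivity.} The subspace $Y$ has $|X|=\alpha$ cosets. If $|F|<\alpha$, then some coset $w+Y$ misses $-F$, and so $w+F\subset W\setminus Y\subset M$. On the other hand, $X\cup(X+e)$ has cardinality $\alpha$, and each of its translates contains a pair $y,y+e$ with $y\in Y$. These cannot both lie in $M$, since $e\notin\bigoplus_\eta V_\eta$. Hence $A(M)=\alpha$.

\emph{Subspaces.} A sum of non-zero vectors from two different spaces $V_\eta$ belongs to none of them. Therefore a subspace $V$ of $W$ satisfies
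\begin{equation}\label{test}
V\subset M\quad\Longleftrightarrow\quad V\cap Y\subset V_\eta\ \text{ for some }\eta\in E.
\end{equation}
If this holds, extend a complement of $V\cap Y$ in $V$ to a complement $X'$ of $Y$ in $W$. Then $V\subset X'\oplus V_\eta$. Moreover, for any complement $X'$ of $Y$ and any $\eta\in E$, the space $X'\oplus V_\eta$ meets $Y$ exactly in $V_\eta$, while every larger subspace meets $Y$ in a proper superset of $V_\eta$. By \eqref{test}, the spaces $X'\oplus V_\eta$ are thus precisely the maximal subspaces of $M$. Their dimensions are the cardinals $\alpha+\eta=\eta$, $\eta\in E$. Hence $\mL(M)=\mu$ and $\LL(M)=\lambda$.
\end{proof}

\begin{remark}
The proof needs only that $\alpha$ is infinite and $|K|\le\alpha$, so it also covers finite fields and the case $\alpha=|K|$. Furthermore, $E$ can be any non-empty set of cardinals in $[\alpha,\dim(W)]$. So one can prescribe, along with $A(M)$, the entire set of dimensions of maximal subspaces of $M$.
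\end{remark}

\section{Spaceability of extendable functions on $\real$}\label{sec3}

\begin{theorem}[{\cite[Theorem~3.1]{CGPS}}]\label{line}
$\LL_p(\Ext)=(2^\continuum)^+$. In particular, every class of functions containing $\Ext$ is $2^\continuum$-spaceable.
\end{theorem}

The $2^\continuum$-lineability of $\Ext$ was obtained independently by Natkaniec \cite{N2}. The proof in \cite{CGPS} takes its substance from two results of Ciesielski and Rec\l aw \cite[Corollary~3.4 and Lemma~3.2]{CR}. The first provides a function that stays extendable however it is changed outside a certain meager set. The second provides $\continuum$ homeomorphisms that move this set to disjoint positions. We keep the plan of \cite{CGPS}, but need neither result: our function is given by a formula, and our set is a subgroup, so its cosets serve as the disjoint copies.

Let $\|x\|$ be the distance from $x$ to $\integer$, and put
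\[
\sigma(x)=\sum_{k=1}^\infty\frac{\|4^kx\|}{k}\in[0,\infty],\qquad G=\{x\in\real\colon\sigma(x)<\infty\}.
\]
Since $\sigma$ is even and subadditive, and $\sigma(0)=0$, the set $G$ is a subgroup of $\real$. (Groups of this type are familiar from the theory of absolutely convergent trigonometric series; see \cite{Ar}.) For $t\ge0$ let $\varphi(t)=\sqrt t\,\sin\sqrt t$. Then $|\varphi'|\le1$, and $\varphi$ takes every real value at arbitrarily large $t$. Define
\[
f\colon G\to\real,\qquad f(x)=\varphi(\sigma(x)).
\]

We will use two lemmas. The first is an easy case of Hagan's theorem \cite{Hag} that peripherally continuous functions on the plane are connectivity functions. The second shows that every extension of $f$ to $\real$ is extendable. All rectangles below are open.

\begin{lemma}\label{rect}
Let $F\colon\real^2\to\real$. Suppose that, for every $\e>0$, each point $p$ lies in arbitrarily small rectangles $R$ with $|F-F(p)|<\e$ on $\bd(R)$. Then $F$ is a connectivity function.
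\end{lemma}

\begin{proof}
Suppose that $Z\subset\real^2$ is connected and the graph of $F$ over $Z$ is not. Cover this graph by disjoint open sets $P_0,P_1\subset\real^3$ such that $(p_i,F(p_i))\in P_i$ for some $p_0,p_1\in Z$. Say that a rectangle has \emph{type $i$} if it omits $p_{1-i}$ and the graph of $F$ over its boundary lies in $P_i$. By the hypothesis, each $z\in Z$ with $(z,F(z))\in P_i$ lies in a rectangle of type $i$.

Let $U$ be the union of all rectangles of type $0$, and $U_0$ its component containing $p_0$. As $p_1\notin U_0$, there is a $z\in Z\cap\bd(U_0)$. Since $U$ is open, $z\notin U$. So $z$ lies in a rectangle $R$ of type $1$. The connected set $U_0$ meets $R$ and contains $p_0\notin R$, so it meets $\bd(R)$. Thus $\bd(R)$ meets a rectangle $R'$ of type $0$. But $\bd(R)$ is connected and disjoint from $\bd(R')$, so $\bd(R)\subset R'$. By convexity, $z\in R\subset R'\subset U$, a contradiction.
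\end{proof}

\begin{lemma}\label{ext}
If $g\colon\real\to\real$ agrees with $f$ on $G$, then $g\in\Ext$.
\end{lemma}

\begin{proof}
Let $\sigma_m(x)$ be the sum of the first $m$ terms of $\sigma(x)$, and define $\sigma_t(x)$ for real $t\ge0$ by linear interpolation in $t$. Put
\[
F(x,0)=g(x),\qquad F(x,y)=\varphi\bigl(\sigma_{1/|y|}(x)\bigr)\quad\text{for }y\ne0.
\]
It suffices to check the hypothesis of Lemma~\ref{rect}. Off the $x$-axis $F$ is continuous, so fix a point $(x,0)$ and an $\e>0$.

There are arbitrarily large $t$ with $|\varphi(\sigma_t(x))-g(x)|<\e/2$. Indeed, for $x\in G$ we have $\varphi(\sigma_t(x))\to g(x)$. For $x\notin G$, the number $\sigma_t(x)$ tends continuously to infinity, so $\varphi(\sigma_t(x))=g(x)$ for arbitrarily large $t$. Take such a $t\ge1$ and let $m=\lfloor t\rfloor$. Choose $a<x<b$ in $4^{-m}\integer$, both within $4^{-m}$ of $x$, and let
\[
R=(a,b)\times(-1/m,1/m).
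\]
At $a$ and $b$ all terms of $\sigma$ beyond the $m$th vanish. Hence $a,b\in G$ and $F$ is constant on each vertical side of $R$. It follows that
\[
F(x',y)=\varphi(\sigma_m(x'))\quad\text{for every }(x',y)\in\bd(R).
\]
For such points,
\[
|\sigma_m(x')-\sigma_t(x)|\le 4^{-m}\sum_{k=1}^m\frac{4^k}{k}+\frac1m\le\frac3m,
\]
because each term of the last sum is at least twice the preceding one. So $|F-g(x)|<3/m+\e/2$ on $\bd(R)$. For large $t$ this bound is less than $\e$, and $R$ is as small as we wish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{line}]
First we show that $G$ has $\continuum$ cosets. For $k\ge1$ let $\nu(k)$ be the exponent of $2$ in $k$, and for $T\subset\{0,1,2,\dots\}$ let $x_T=\sum_{\nu(k)\in T}4^{-k-1}$. Suppose that $j$ belongs to exactly one of $T$ and $T'$. Whenever $\nu(k)=j$, the number $4^k(x_T-x_{T'})$ is, modulo $1$, within $1/12$ of $\pm1/4$. Therefore
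\[
\sigma(x_T-x_{T'})\ge\sum_{\nu(k)=j}\frac1{6k}=\infty,
\]
so $x_T$ and $x_{T'}$ lie in different cosets.

Let $\Theta$ contain one point of each coset of $G$. For $u\in\real^\Theta$ define
\[
g_u(\theta+x)=u(\theta)f(x)\qquad(\theta\in\Theta,\ x\in G).
\]
As $f(1/8)=\varphi(1/2)\ne0$, the linear map $u\mapsto g_u$ is injective. Its range $V$ has cardinality $2^\continuum>\continuum$, and hence dimension $2^\continuum$. It is pointwise closed, being a product of one-dimensional subspaces of the spaces $\real^{\theta+G}$. If $u(\theta)\ne0$, then $x\mapsto g_u(\theta+x)/u(\theta)$ agrees with $f$ on $G$, so it is extendable by Lemma~\ref{ext}. Translating and rescaling, we get $g_u\in\Ext$. Thus $V\subset\Ext$. Finally, no subspace of $\real^\real$ has dimension greater than $2^\continuum$.
\end{proof}

\section{Spaceability of extendable functions on $\real^n$, $n\ge2$}\label{sec4}

Here we quote two classical facts, valid for $n\ge2$.
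\begin{enumerate}
\item[(a)] Every connectivity function $\real^n\to\real$ is peripherally continuous (Hamilton \cite{Ham} and Stallings \cite{St}). In particular, $\Ext(\real^n)\subset\PC(\real^n)$.
\item[(b)] No set of dimension at most $n-2$ disconnects $\real^n$ \cite[Theorem~IV~4]{HW}. In particular, the boundary of a non-empty bounded open set has no base of relatively clopen sets.
\end{enumerate}

\begin{theorem}[{\cite[Theorem~4.2]{CGPS}}]
If $n\ge2$, then
\[
\LL_p(\Ext(\real^n))=\LL_u(\Ext(\real^n))=\LL(\Ext(\real^n))=\continuum^+ .
\]
Both $\CC(\real^n)$ and $\Ext(\real^n)$ are $\continuum$-spaceable, and neither contains a subspace of dimension $\continuum^+$.
\end{theorem}

The lower bound, and the idea of combining counting with dimension theory, come from \cite{CGPS}. That proof also uses a result of Ciesielski and Wojciechowski \cite[Proposition~2.7]{CW}, which yields small open sets on whose boundaries the function is continuous. We do without it by recording only approximate boundary values.

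\begin{proof}
Consider the functions that depend only on the first coordinate and are affine in it on each interval $[k,k+1]$, $k\in\integer$. They form a pointwise closed subspace of $\CC(\real^n)\subset\Ext(\real^n)$. It is isomorphic to $\real^\integer$, so it has dimension $\continuum$. By (a), it remains to show that every vector space $V\subset\PC(\real^n)$ has at most $\continuum$ elements.

Let $g\in V$. By peripheral continuity and the Lindel\"of property, for each $k\ge1$ there are open sets $U_{k,j}$, $j\ge1$, of diameter less than $1/k$ which cover $\real^n$, and reals $r_{k,j}$, such that
\[
|g-r_{k,j}|<1/k\quad\text{on }\bd(U_{k,j}).
\]
There are only $\continuum$ possible systems $\langle U_{k,j},r_{k,j}\rangle_{k,j}$. If $|V|>\continuum$, then two distinct members of $V$ share a system, and their difference $h\in V$ satisfies $|h|<2/k$ on every $\bd(U_{k,j})$.

Pick $x$ with $h(x)\ne0$ and put $\delta=|h(x)|/2$. As $h$ is peripherally continuous, there is a bounded open set $U\ni x$ with $|h|>\delta$ on $B=\bd(U)$. For $k>2/\delta$ the sets $\bd(U_{k,j})$ miss $B$. The corresponding sets $U_{k,j}\cap B$ are therefore clopen in $B$, and they form a base of $B$. This contradicts (b).
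\end{proof}

\end{document}
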